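# A spectral action from causal propagators on every globally hyperbolic spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be any normally hyperbolic operator on any globally hyperbolic spacetime. From the causal propagators of $P+\mu$ and a cutoff function we build smoothing operators whose traces have a complete expansion of heat-trace type. The $k$-th term is a universal multiple of the $k$-th Hadamard coefficient, with no admixture of derivatives of lower coefficients. This gives a one-term formula for each diagonal Hadamard coefficient and answers a question of Ronge. No timelike curve, time translation, self-adjointness or condition at infinity is needed.

## 1. Introduction

Let $(M,g)$ be globally hyperbolic, of dimension $d\ge2$ and signature $(-,+,\dots,+)$. Let $P$ be a normally hyperbolic operator on a complex vector bundle $E$. Write $G^\pm_\mu$ for the Green's operators of $P+\mu$, with $\operatorname{supp}G^\pm_\mu\phi\subset J^\pm(\operatorname{supp}\phi)$, and put $G_\mu=G^+_\mu-G^-_\mu$. Let $V^k(y,x)$ be the Hadamard coefficients, normalised as in [BGP, R26]. Near the diagonal, set
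$$a_k=V^k/k!,\qquad u(y,x)=-\tfrac14\,g(\exp_x^{-1}y,\exp_x^{-1}y).$$

### Known results

Ronge [R22, R26] recovers $V^k(x,x)$ by restricting the kernel of $G_\mu$ to a timelike geodesic and testing it at scale $s$. The resulting expansion mixes $V^k$ with derivatives of lower coefficients. His main theorem separates them by combining $k+1$ coefficients of a double expansion in $s$ and $\mu$. In [R26] he also gives a second double-expansion formula, using curves in $M\times\mathbb R$, and a formula at timelike separated points. The trace version in [R22] requires a translation along timelike geodesics, which is not canonical and need not exist globally.

Ronge asks for an analogue of the Chamseddine–Connes spectral action when $P$ is not self-adjoint [R22, §2.1.2]. This should be a density defined in functional-analytic terms, with an expansion $\sum_k c_k\operatorname{tr}V^k(x,x)\,s^{2k-\delta}$. The problem is left open in [R22] and is a stated motivation of [R26].

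Lorentzian spectral actions are known under global hypotheses. Dang and Wrochna [DW] treat even-dimensional ultrastatic spacetimes and non-trapping scattering spaces. Sadat Kyaee [SK], building on work of Dang, Vasy and Wrochna, extends the zeta-residue formulas to bundles, all dimensions and all signatures, still on non-trapping scattering spaces. Zeitoun [Z] treats asymptotically de Sitter spaces.

### New results

Let $\mathcal Z$ be the space of Schwartz functions on $\mathbb R$ that are supported in $[0,\infty)$ and have all moments zero. For $\rho\in\mathcal Z$, the Laplace transform
$$L\rho(z)=\int_0^\infty e^{-z\mu}\rho(\mu)\,d\mu$$
is $O(|z|^n)$ on $\operatorname{Re}z\ge0$ for every $n\in\mathbb Z$. Our Fourier convention is $\hat\rho(t)=L\rho(it)$.

Call $\Phi\in\mathcal S(\mathbb R^2)$ **admissible** if it is supported in $[0,\infty)^2$ and $\hat\Phi(t,t')$ vanishes to infinite order on the three lines
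$$t=0,\qquad t'=0,\qquad t+t'=0.$$
Its **profile** is $f(\mu)=\Phi(\mu,\mu)$. We have $f\in\mathcal Z$, since $2\pi\hat f(T)=\int\hat\Phi(t,T-t)\,dt$. Put
$$c_k(f)=\frac1\pi\int_0^\infty z^{k-d/2}Lf(z)\,dz\qquad(k\in\mathbb Z).$$
For $\psi\in C_c^\infty(M)$ and $0<h\le1$, define
$$K_h=-\frac1{4\pi^2}\iint\Phi(h\mu,h\nu)\;G_\mu\,\psi\,G_\nu\;d\mu\,d\nu. \tag{1}$$
As motivation, for $P=\square$ on Minkowski space and $\psi\equiv1$, the Fourier transform identifies (1) with $f(-hP)$.

For a differential operator $A$ on $E$, define the finite sums
$$a_k(A;x)=\sum_{n\ge0}\frac1{n!}\,A_y\big(u^na_{k+n}\big)(y,x)\Big|_{y=x},$$
where $a_j=0$ for $j<0$. In particular $a_k(1;x)=V^k(x,x)/k!$.

**Theorem 1.** *Let $\Phi$ be admissible with profile $f$, and let $\psi\in C_c^\infty(M)$. Then $K_h$ has a smooth kernel. As $h\to0$, locally uniformly on the interior of $\{\psi=1\}$,*
$$K_h(x,x)\sim(4\pi h)^{-d/2}\sum_{k\ge0}c_k(f)\,\frac{h^k}{k!}\,V^k(x,x).$$
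*More generally, for every differential operator $A$,*
$$(AK_h)(x,x)\sim(4\pi h)^{-d/2}\sum_kc_k(f)\,h^k\,a_k(A;x). \tag{2}$$
*If $\psi=1$ near the support of $A$, then $AK_h\psi$ is trace class on $L^2$, for any auxiliary Hermitian metric, and*
$$\operatorname{Tr}(AK_h\psi)\sim(4\pi h)^{-d/2}\sum_kc_k(f)\,h^k\int_M\operatorname{tr}a_k(A;x)\,dx. \tag{3}$$

The support of $\psi$ may be arbitrarily large and may contain caustics.

**Theorem 2.** *(a) Every $f\in\mathcal Z$ with support in $(0,\infty)$ is the profile of an admissible function.*

*(b) Every complex sequence $(c_k)_{k\in\mathbb Z}$ equals $(c_k(f))$ for the profile $f$ of some admissible function.*

With $s=\sqrt h$, these theorems supply the density Ronge asked for. The left side of (3) involves only Green's operators, $A$, a multiplication operator and the trace. Two choices of $\Phi$, both independent of the geometry, are worth recording.

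- Taking all $c_k=1$ gives exactly the form of the Riemannian heat expansion.
- Taking $c_j=\delta_{jk}$ gives
$$V^k(x,x)=k!\,(4\pi)^{d/2}h^{d/2-k}K_h(x,x)+O(h^\infty).$$
For $P=\square$ and $k=1$ we obtain the Einstein–Hilbert action: if $\psi=1$ near $\operatorname{supp}\chi$, then
$$\int\chi\,\mathrm{scal}\,dx=6(4\pi)^{d/2}h^{d/2-1}\operatorname{Tr}(\chi K_h\psi)+O(h^\infty).$$

Formula (2) also gives every derivative of every $V^k$ on the diagonal. Indeed, with $(A_n\phi)(x)=A_y(u^n\phi)|_{y=x}$, the binomial theorem gives
$$A_ya_k|_{y=x}=\sum_n\frac{(-1)^n}{n!}a_{k+n}(A_n;x).$$

The derivative terms can also be removed within Ronge's setting of formulas that are linear in $G$ along a curve. Write $G[\rho]=\int\rho(\mu)G_\mu\,d\mu$, and likewise $G^\pm[\rho]$.

**Theorem 3.** *There are $\rho_j\in\mathcal Z$, $t_j>0$ $(j\ge1)$ and constants $e_k\neq0$, depending only on $d$, with the following property. Let $\gamma$ be any smooth curve with $\gamma(0)=x$ and $\gamma'(0)$ a future unit timelike vector. For small fixed $\delta>0$,*
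$$\sum_{t_j\sqrt h\le\delta}G[\rho_j(h\,\cdot)]\big(\gamma(t_j\sqrt h),x\big)\sim(4\pi h)^{-d/2}\sum_{k\ge0}e_k\,h^ka_k(x,x).$$

We do not claim that $K_h$ is a function of a self-adjoint realisation of $P$.

**Credit for methods.** Integrating over two masses before pairing in spacetime is an idea of Finster and Reintjes [FR]; see also [FM]. Descent from $M\times\mathbb R$ is classical and is used in [J, R26]. The weights in Section 5 are of the type introduced by Seeley [S].

## 2. Mass averages of Green's operators

We use three known facts.

**(F1)** On a globally hyperbolic manifold, $G^\pm:H^s_c\to H^{s+1}_{\rm loc}$ is continuous. The difference $G^+-G^-$ is a Fourier integral operator whose canonical relation consists of the pairs of nonzero null covectors on a common bicharacteristic. See [DH, Thm. 6.5.3] and, for bundles, [IS, Thm. 1.2]. The latter is stated for the Feynman and anti-Feynman parametrices. These agree microlocally with $G^+$ and $G^-$, in opposite orders on the two halves of the null cone.

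**(F2)** Every point has a geodesically convex, globally hyperbolic, causally compatible neighbourhood $U$. Given $n$, the kernel $G^\pm-\sum_{k<N}V^kR_\pm(2k+2)$ is $C^n$ on $U\times U$ for large $N$ ([BGP, Prop. 2.5.1], [R23, Thm. 3.3]). The Riesz distributions are entire in their parameter, and for large $\operatorname{Re}\kappa$,
$$R_\pm(2\kappa+2)=\frac{2\pi(4\pi)^{-d/2}}{\Gamma(\kappa+1)\Gamma(\kappa+2-d/2)}\,u^{\kappa+1-d/2}\,1_{J^\pm(x)}(y).$$

**(F3)** The product $\tilde M=M\times\mathbb R_r$ is globally hyperbolic, and $U\times\mathbb R$ has the properties in (F2). The Hadamard coefficients of $\tilde P=P-\partial_r^2$ are those of $P$ [R26, §5].

Tildes denote objects on $\tilde M$. The kernel $\tilde G^\pm(y,r;x,0)$ is even in $r$. By causality its support in $r$ is bounded when $x,y$ lie in a compact set. Uniqueness of Green's operators gives $\tilde G^\pm(e^{imr}\phi)=e^{imr}G^\pm_{m^2}\phi$, that is,
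$$G^\pm_{m^2}(y,x)=\int e^{-imr}\tilde G^\pm(y,r;x,0)\,dr. \tag{4}$$

Write $\rho_h=\rho(h\,\cdot)$. The symbol $\|\rho\|$ denotes a continuous Schwartz seminorm, which may change from line to line. Since $\rho\in\mathcal Z$ is flat at $0$,
$$\int|\rho_h(\mu)|\,\mu^{-n}d\mu\le h^{n-1}\|\rho\|. \tag{5}$$

**Lemma 4.** *For $\rho\in\mathcal Z$, the operators $G^\pm[\rho_h]$ have smooth kernels, with each local $C^j$ norm bounded by $h^{-C_j}\|\rho\|$. The operator $K_h$ is well defined and has a smooth kernel.*

*Proof.* Fix $\chi\in C_c^\infty(M)$. Apply (F1) on $\tilde M$ to $\beta(r)e^{imr}\chi\phi$, where $\beta\in C_c^\infty(\mathbb R)$ equals $1$ on a large interval. The Sobolev norms of this section and of $\chi\phi$ are comparable up to powers of $1+|m|$. So by (4), the norm of $\chi G^\pm_\mu\chi:H^s\to H^{s+1}$ is polynomially bounded in $\mu\ge0$.

The resolvent identity gives $\partial_\mu^nG^\pm_\mu=(-1)^nn!\,(G_\mu^\pm)^{n+1}$. Causal diamonds are compact, so we may insert cutoffs between the factors. Hence $\chi\,\partial^n_\mu G^\pm_\mu\,\chi:H^s\to H^{s+n+1}$ is also polynomially bounded.

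The vanishing moments imply that $\rho$ is the $n$-th derivative of an element of $\mathcal Z$ that depends continuously on $\rho$. Likewise, $\Phi$ is $\partial_\mu^n\partial_\nu^n$ of a Schwartz function supported in the quadrant. Integration by parts in the masses therefore gains arbitrarily many derivatives. ∎

Every horizontal and vertical slice of $\Phi$ lies in $\mathcal Z$. Two linear functionals on $\mathcal Z$, bounded by $C\|\rho\|$ and $C'\|\rho\|$, can thus be applied successively to the two variables of $\Phi$, and the result is bounded by $CC'\|\Phi\|$. We use this to transfer one-variable estimates to the formula
$$-4\pi^2(AK_h)(x,x)=\int_M\psi(y)\Big(\iint\Phi(h\mu,h\nu)\,\big(A_xG_\mu(x,y)\big)\,G_\nu(y,x)\,d\mu\,d\nu\Big)dy. \tag{6}$$
Here and below the mass integrals are performed first, on the tensor product of the two kernels, which they make smooth.

For $\rho\in\mathcal Z$ and $\kappa\in\mathbb C$ define, with principal branches,
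$$F_\kappa(u)=-\int_{\mathbb R}\hat\rho(t)\,(it)^{\kappa-d/2}e^{u/(it)}\,dt.$$
This is entire in $\kappa$ and smooth in $u\in\mathbb R$, with bounded derivatives. It vanishes for $u\le0$, as one sees by closing the contour in $\operatorname{Re}(it)>0$.

**Lemma 5.** *In $C^j$ on compact subsets of $U\times U$,*
$$G^\pm[\rho_h](y,x)=1_{J^\pm(x)}(y)\,(4\pi h)^{-d/2}\sum_{k<N}h^kF_k(u/h)\,a_k(y,x)+O\big(h^{N-d/2-j}\|\rho\|\big).$$

*Proof.* We first show that
$$\int\rho(\mu)\int e^{-i\sqrt\mu\,r}\,\tilde R_\pm(2\kappa+2)\,dr\,d\mu=\frac{(4\pi)^{-d/2}}{\Gamma(\kappa+1)}\,1_{J^\pm(x)}(y)\,F_\kappa(u). \tag{7}$$
We have $\tilde u=u-r^2/4$. So for large $\operatorname{Re}\kappa$ the left side is $1_{J^\pm(x)}$ times a function of $u$. The Laplace transform of that function at $\lambda$ is
$$\frac{2\pi(4\pi)^{-\frac{d+1}2}}{\Gamma(\kappa+1)}\lambda^{\frac{d-3}2-\kappa}\iint\rho(\mu)e^{-i\sqrt\mu\,r-\lambda r^2/4}\,dr\,d\mu=\frac{2\pi(4\pi)^{-d/2}}{\Gamma(\kappa+1)}\lambda^{\frac d2-2-\kappa}L\rho(1/\lambda).$$
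The right side decays rapidly at $0$ and $\infty$ in $\operatorname{Re}\lambda\ge0$. Inverting along the imaginary axis and substituting $\lambda=1/(it)$ gives (7). Both sides of (7) are entire as distributions, so it holds for all $\kappa$. Replacing $\rho$ by $\rho_h$ replaces $F_\kappa(u)$ by $h^{\kappa-d/2}F_\kappa(u/h)$.

Now insert the Hadamard expansion of $\tilde G^\pm$ into (4), with enough terms that the remainder is $C^{j+2n}$. The Fourier transform of the remainder in $r$ is $O(\mu^{-n})$ in $C^j$. By (5) it contributes $O(h^{n-1}\|\rho\|)$, and $n$ is arbitrary. Each term with $k\ge N$ is $O(h^{k-d/2-j}\|\rho\|)$ in $C^j$. ∎

## 3. Points away from $x$ do not contribute

Both factors in (6) are large along the whole light cone of $x$. The condition on the line $t+t'=0$ makes this contribution cancel.

**Proposition 6.** *If $\psi\in C_c^\infty(M)$ vanishes near $x_0$, then $(AK_h)(x,x)=O(h^\infty)$, uniformly for $x$ near $x_0$.*

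*Proof.* Put
$$v_x(y,r)=A_x\tilde G(x,0;y,r),\qquad w_x(y,r)=\tilde G(y,r;x,0).$$
For distributions that are even in $r$, write $w^\nu=\int e^{-i\sqrt\nu\,r}w(\cdot,r)\,dr$ and
$$\mathcal T_h(v,w)=\int_M\Big(\iint\Phi(h\mu,h\nu)\,v^\mu(y)\,w^\nu(y)\,d\mu\,d\nu\Big)dy.$$
By (4) and (6), we must estimate $\mathcal T_h(v_x,\psi w_x)$.

**Step 1: microlocalisation.** Let $p(y,\eta)=g^{-1}(\eta,\eta)$, and let $m$ be dual to $r$. The flow-out of the null covectors at $(x,0)$ is
$$\Lambda_x=\big\{(y,2sm;\eta,m):\ (y,\eta)=\exp(sH_p)(x,\xi),\ \ \xi\ne0,\ \ p(x,\xi)+m^2=0\big\}.$$
By global hyperbolicity, null geodesics do not return to a point, and they leave compact sets locally uniformly in their initial data. Hence the $\Lambda_x$ form a smooth family of embedded conic Lagrangians with closed total space. They are invariant under $(\eta,m)\mapsto(-\eta,-m)$ and under $(r,m)\mapsto(-r,-m)$. Near $\operatorname{supp}\psi$ we have $s\neq0$, so there $r=0$ if and only if $m=0$.

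The canonical relation of $\tilde G$ submerses onto either base variable. Freezing that variable in a nondegenerate phase function therefore leaves it nondegenerate. By (F1), $v_x$ and $w_x$ are thus Lagrangian distributions for $\Lambda_x$, with phases and amplitudes smooth in $x$. All estimates below come from these oscillatory integrals and are uniform for $x$ near $x_0$.

Let $B$ be a pseudodifferential operator on $M$ with compactly supported kernel. Since $\eta\ne0$ on $\Lambda_x$, the distribution $Bw_x$ is again Lagrangian, with wavefront set in the part of $\Lambda_x$ over $\mathrm{WF}'(B)$ (use [H, Thm. 18.1.35]). By a microlocal partition of unity, it suffices to prove $\mathcal T_h(v_x,Bw_x)=O(h^\infty)$ in two cases: $B$ is smoothing, or $B$ is localised sufficiently near a given covector $(y_0,\eta_0)$ over $\operatorname{supp}\psi$.

**Step 2: $B$ is smoothing, or $(y_0,0;\eta_0,0)\notin\Lambda_{x_0}$.** Then $r\neq0$ and $m\ne0$ on $\mathrm{WF}(Bw_x)$. Use an even cutoff in $r$ to write $Bw_x=w_1+w_2$, with $w_1$ smooth and $w_2$ supported away from $r=0$.

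By (5), $\int\rho_h(\nu)w_1^\nu\,d\nu$ is $O(h^\infty)$ in $C^\infty$. For the other piece,
$$\int\rho_h(\nu)w_2^\nu\,d\nu=\int w_2(\cdot,r)\,h^{-1}\varphi(r/\sqrt h)\,dr,$$
where $\varphi$ is the Fourier transform of the Schwartz function $|m|\rho(m^2)$. The test function is $O(h^\infty)$ in $C^\infty(\mathbb R\setminus0)$. Since $m\ne0$ on $\mathrm{WF}(w_2)$, the kernel $w_2$ maps this space continuously into $C^\infty(M)$ [H, Thm. 8.2.12].

All constants are controlled by seminorms of $\rho$. The factor coming from $v_x$ is polynomially bounded in $1/h$ by Lemma 4. Hence $\mathcal T_h(v_x,Bw_x)=O(h^\infty)$.

**Step 3: a normal form when $(y_0,0;\eta_0,0)\in\Lambda_{x_0}$.** This is the only point of $\Lambda_{x_0}$ over $(y_0,\eta_0)$, since $p(y_0,\eta_0)=0$ forces $m=r=0$. As $\partial_\xi p\neq0$, the function $m$ has nonzero differential on $\Lambda_{x_0}$ there. Its zero set is the null flow-out of $x_0$ in $T^*M$, which is a conic Lagrangian.

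By [H, Thm. 21.2.16], we can choose coordinates $y$ near $y_0$ such that $\eta$ is a local coordinate system on that flow-out. Then $(\eta,m)$ are local coordinates on $\Lambda_x$ for $x$ near $x_0$. Locally,
$$\Lambda_x=\{(y,r)=\nabla S(\eta,m)\},$$
where $S=y\cdot\eta+rm$ is real, homogeneous of degree one and even in $m$.

Choose $B'$ localised near $(y_0,-\eta_0)$ with $B'^{\,t}B-B$ smoothing. By Step 2 it remains to estimate $\mathcal T_h(B'v_x,Bw_x)$. Trivialise $E$ and absorb the volume density into $B'$. By [H, Prop. 25.1.3], modulo rapidly decreasing functions,
$$\widehat{Bw_x}(\eta,m)=e^{-iS}b,\qquad\widehat{B'v_x}(-\eta,-m)=e^{iS}b'.$$
Here $b,b'$ are symbols, even in $m$, supported in a small conic neighbourhood of $(\eta_0,0)$ on which $|m|\le|\eta|$, and vanishing for $|\eta|\le1$. The rapidly decreasing terms contribute $O(h^\infty)$ by (5).

Regard $S,b,b'$ as functions of $\eta$ and $\mu=m^2$, and put $R=|\eta|$. For an even symbol,
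$$\partial_\mu b=\frac{\partial_mb}{2m}=\frac12\int_0^1(\partial_m^2b)(\eta,\tau m)\,d\tau.$$
Thus $\partial_\mu$ preserves evenness and lowers the order by two. Moreover $\partial_\mu S=r/(2m)=s\neq0$. Therefore, for some $n_0$,
$$|\partial_\mu^jb|+|\partial_\mu^jb'|\le C_jR^{n_0-2j},\qquad|\partial^j_\mu S|\le C_jR^{1-2j},\qquad|\partial_\mu S|\ge c/R. \tag{8}$$

By Plancherel's formula and rescaling of the masses, it suffices to prove $\int J_h(\eta)\,d\eta=O(h^\infty)$, where
$$J_h(\eta)=\iint\Phi(\mu,\nu)\,e^{i\Theta}\,b'(\eta,\mu/h)\,b(\eta,\nu/h)\,d\mu\,d\nu,\qquad\Theta=S(\eta,\mu/h)-S(\eta,\nu/h).$$

**Step 4: three frequency ranges.** There are no boundary terms in the integrations by parts below, because a smooth function supported in the quadrant is flat on its boundary.

*(i) $R\le h^{-1/4}$.* On the support of the integrand, $\mu,\nu\le hR^2\le h^{1/2}$. There $\Phi=O(h^\infty)$.

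*(ii) $h^{-1/4}\le R\le h^{-3/4}$.* By (8),
$$|\partial_\mu^j(1/\partial_\mu\Theta)|\le C_j\,hR\,(hR^2)^{-j},$$
and each derivative of $b'(\eta,\mu/h)$ contributes a factor $(hR^2)^{-1}$. Each integration by parts with $(i\partial_\mu\Theta)^{-1}\partial_\mu$ therefore gains
$$hR\max\big(1,(hR^2)^{-1}\big)=\max(hR,R^{-1})\le h^{1/4}.$$
So $J_h=O(h^\infty)$ uniformly on ranges (i) and (ii), whose volume is polynomial in $1/h$.

*(iii) $R\ge h^{-3/4}$.* Let $D=\partial_\mu+\partial_\nu$. Since $\hat\Phi$ is flat on $t+t'=0$, we can write $\Phi=D^n\Phi_n$ with $\Phi_n$ Schwartz. It is supported in the quadrant, because
$$\Phi_{n+1}(\mu,\nu)=\int_0^\infty\Phi_n(\mu-\tau,\nu-\tau)\,d\tau.$$
In this range $(hR^2)^{-1}\le R^{-2/3}$. By (8) and the mean value theorem, for $j\ge1$,
$$|D^j\Theta|\le C_j|\mu-\nu|\,R\,(hR^2)^{-j-1}\le C_j|\mu-\nu|\,R^{-j/3}.$$
Each $D$ applied to the amplitude gains $R^{-2/3}$. Moving $D^n$ off $\Phi_n$ thus gives $|J_h(\eta)|\le C_nR^{2n_0-n/3}$. Since $n$ is arbitrary, the integral over this range is $O(h^\infty)$. ∎

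## 4. Proof of Theorem 1

The operator $AK_h\psi$ in (3) has a smooth compactly supported kernel, so (3) follows from (2). We prove (2) for $x$ near a point $x_0$ in the interior of $\{\psi=1\}$. Since $K_h$ is linear in $\psi$, Proposition 6 lets us assume $\psi\in C_c^\infty(U)$, with $U$ as in (F2). Let $\ell$ be the order of $A$.

**Step 1: reduction to formal heat kernels.** Put
$$W_z(y,x)=(4\pi z)^{-d/2}e^{u/z}\sum_{k<N}z^ka_k(y,x).$$
The transport equations for the Hadamard coefficients read
$$(k-\tfrac d2+\square u)\,a_k-2\nabla_{\operatorname{grad}u}a_k+Pa_{k-1}=0,$$
where $\nabla$ is the connection induced by $P$. Together with $g^{-1}(du,du)=-u$, they give
$$(\partial_z+P_y)W_z=(4\pi z)^{-d/2}e^{u/z}z^{N-1}P_ya_{N-1}. \tag{9}$$
Let $W'_z$ and $G'_\mu$ be the corresponding objects for the formal transpose $P'$ on $E^*$. Then $G_\mu(x,y)=-G'_\mu(y,x)^t$.

By Lemma 5, the main term of $G[\rho_h](y,x)$ is $-\varepsilon\int\hat\rho(t)W_{iht}(y,x)\,dt$, where $\varepsilon=\pm1$ on $J^\pm(x)$. This integral vanishes, with all its derivatives, where $u\le0$. So $A_x$ commutes with $\varepsilon$, and the factor $\varepsilon^2$ in (6) can be dropped. We obtain
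$$(AK_h)(x,x)=\frac1{4\pi^2}\iint\hat\Phi(t,t')\,I(ht,ht')\,dt\,dt'+O(h^{N-d-\ell}), \tag{10}$$
where
$$I(t,t')=\int\big(A_xW'_{it}(y,x)^t\big)\,\psi(y)\,W_{it'}(y,x)\,dy.$$
Fubini's theorem applies because $\hat\Phi$ is flat on both axes.

**Step 2: the Gaussian integral.** Put $T=t+t'$ and $\theta=tt'/T$. Checking the possible signs shows that
$$\operatorname{sgn}\theta=\operatorname{sgn}t+\operatorname{sgn}t'-\operatorname{sgn}T. \tag{11}$$
Consequently $(it)^{-d/2}(it')^{-d/2}=(i\theta)^{-d/2}(iT)^{-d/2}$.

Use orthonormal normal coordinates $X$ at $x$, and let $\square_0$ be the flat d'Alembertian in these coordinates. For $\phi\in C_c^\infty$, Fresnel's formula gives
$$\int(4\pi i\theta)^{-d/2}e^{u/(i\theta)}\phi(X)\,dX=-i\operatorname{sgn}\theta\;(e^{-i\theta\square_0}\phi)(0). \tag{12}$$
By Fourier inversion, truncating the exponential series before order $n$ leaves an error of at most $C_{n,\phi}|\theta|^n$, for all real $\theta$.

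Write
$$A_xW'_z(y,x)^t=(4\pi z)^{-d/2}e^{u/z}\sum_{j=-\ell}^{N-1}z^jb_j(y,x).$$
For $0\le l<N$, let $\phi_{jl}$ be $b_j\psi a_l$ times the volume density, expressed in normal coordinates. Then
$$I(t,t')=-i\operatorname{sgn}\theta\,(4\pi iT)^{-d/2}\sum_{j,l}(it)^j(it')^l\,(e^{-i\theta\square_0}\phi_{jl})(0). \tag{13}$$
Define rational functions, homogeneous of degree $k$, by
$$Q_k(t,t')=\sum_{j+l+n=k}(it)^j(it')^l\frac{(-i\theta)^n}{n!}\,\square_0^n\phi_{jl}(0).$$
Taylor expansion of (13) gives
$$I(ht,ht')=-i\operatorname{sgn}\theta\,(4\pi ihT)^{-d/2}\Big(\sum_{k<N}h^kQ_k(t,t')+O(h^N)\Big). \tag{14}$$
The implied constant is locally uniform in $x$ and polynomially bounded in $|t|$, $|t|^{-1}$, $|t'|$ and $|T|^{-1}$. By admissibility, (14) can be integrated against $\hat\Phi$.

**Step 3: the semigroup law.** We claim that
$$Q_k(t,t')=(iT)^ka_k(A;x)\qquad\text{for }k<N-\ell-d/2. \tag{15}$$

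Use (9) for both $P$ and $P'$, and integrate by parts in $y$. Locally uniformly for $0<t<1$,
$$\frac d{dt}I\big(ht,h(1-t)\big)=-ih\int\big(A_xW'^{\,t}_{iht}\big)\,[P,\psi]\,W_{ih(1-t)}\,dy+O(h^{N-\ell-d}).$$
On the support of $[P,\psi]$ we have $y\neq x$ and hence $d_yu\ne0$. The integral is therefore $O(h^\infty)$ by non-stationary phase. Comparing with (14), we see that $Q_k(t,1-t)$ is constant in $t$ for the stated range of $k$. Being rational and homogeneous, $Q_k$ is a constant multiple of $T^k$.

To identify the constant, fix $t'>0$ and let $t\downarrow0$. For $\phi\in C_c^\infty(U;E)$, formula (12) shows that
$$\int W'_{it}(y,x)^t\phi(y)\,dy\longrightarrow-i\phi(x)$$
with all $x$-derivatives. Hence $I(t,t')\to-iA_yW_{it'}(y,x)|_{y=x}$.

On the other hand, $\theta=O(t)$ and $l\le N-1$, so (13) gives
$$I(t,t')=-i(4\pi iT)^{-d/2}\sum_{k<N}Q_k(t,t')+O(t).$$
Replace $(t,t')$ by $(\lambda t,\lambda)$. For every $\lambda>0$ we find
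$$\sum_{k<N}\lambda^kQ_k(t,1)\longrightarrow(4\pi i\lambda)^{d/2}A_yW_{i\lambda}(y,x)\big|_{y=x}.$$
Both sides are Laurent polynomials in $\lambda$ of bounded degree. Comparing coefficients gives $Q_k(t,1)\to i^ka_k(A;x)$ for $k<N-\ell$. This proves (15).

**Step 4: the constants.** Since $N$ is arbitrary, (10), (14) and (15) prove (2), with $c_k(f)$ replaced by
$$\frac{-i}{4\pi^2}\iint\hat\Phi(t,t')\operatorname{sgn}\theta\;(iT)^{k-d/2}\,dt\,dt'. \tag{16}$$
For $\rho\in\mathcal Z$, rotating the contour gives
$$\int_{\pm T>0}\hat\rho(T)(iT)^\kappa\,dT=\mp i\int_0^\infty L\rho(z)z^\kappa\,dz. \tag{17}$$
In particular, the integral over all real $T$ is zero.

Insert (11) into (16). For fixed $t$, the function $T\mapsto\hat\Phi(t,T-t)$ is the Fourier transform of an element of $\mathcal Z$. So the term with $\operatorname{sgn}t$ vanishes, and by symmetry so does the term with $\operatorname{sgn}t'$. By (17), what remains is
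$$\frac i{2\pi}\int\hat f(T)\operatorname{sgn}T\,(iT)^{k-d/2}\,dT=c_k(f).\qquad∎$$

## 5. Proof of Theorem 2

Define $q_j$ by the entire function
$$\sum_{j\ge0}q_jz^j=\prod_{n\ge0}(1-2^{-n}z),$$
and put $\alpha_j=2^j-1$. Evaluating at $z=2^n$ and using the binomial theorem gives, for all $n\ge0$,
$$q_0=1,\qquad\sum_{j\ge0}|q_j|\alpha_j^n<\infty,\qquad\sum_{j\ge0}q_j\alpha_j^n=0. \tag{18}$$
So the measure $\sigma=\sum_jq_j\delta_{\alpha_j}$ has all moments zero.

**(a)** Choose $0<\delta<\min(1,\inf\operatorname{supp}f)$ and $\beta\in C_c^\infty(-\delta,\delta)$ with $\beta(0)=1$. Put
$$\omega(\nu)=\sum_jq_j\,\beta(\nu-2\alpha_j).$$
This is a Schwartz function with vanishing moments, supported in $[-\delta,\infty)$. It equals $1$ at $0$ and vanishes at odd integers. Define
$$\Phi(\mu,\nu)=\sum_jq_j\,f(\mu-\alpha_j)\,\omega(\nu-\mu+\alpha_j).$$
Then $\Phi$ is Schwartz and supported in the quadrant, and
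$$\hat\Phi(t,t')=\hat\sigma(t)\,\hat\omega(t')\,\hat f(t+t').$$
Hence $\Phi$ is admissible. Since $\alpha_j$ is odd for $j\ge1$, we have $\Phi(\mu,\mu)=f(\mu)$.

**(b)** We first find a profile with all $c_k\ne0$. Take a nonzero $\beta\ge0$ in $C_c^\infty(1,2)$ and set $f(\mu)=\sum_jq_j2^{-j}\beta(2^{-j}\mu)$. Its Mellin transform is
$$\mathcal Mf(s)=\mathcal M\beta(s)\prod_{n\ge0}(1-2^{s-1-n}).$$
The real zeros are exactly $s=1,2,\dots$, and they are simple. In particular $f\in\mathcal Z$. By Fubini's theorem for $\operatorname{Re}s<1$ and analytic continuation,
$$\int_0^\infty z^{-s}Lf(z)\,dz=\Gamma(1-s)\,\mathcal Mf(s).$$
The poles of $\Gamma(1-s)$ cancel these zeros, so $c_k(f)\ne0$ for all $k$. By (a), $f$ is the profile of an admissible $\Phi$.

Suppose that $\int e^{n|\tau|}|\zeta(\tau)|\,d\tau<\infty$ for all $n$. Then
$$\int\zeta(\tau)\,e^{d\tau/2}\,\Phi(e^\tau\mu,e^\tau\nu)\,d\tau$$
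converges in $\mathcal S$ and is admissible. Its constants are $c_k(f)\int\zeta(\tau)e^{k\tau}d\tau$. It therefore suffices to solve $\int\zeta(\tau)e^{k\tau}d\tau=r_k$ for an arbitrary sequence $(r_k)_{k\in\mathbb Z}$.

Define $\zeta_0$ by
$$\int\zeta_0(\tau)e^{s\tau}d\tau=e^{s^2}\,\frac{\sin\pi s}{\pi s}.$$
Shifting the inversion contour shows that $\zeta_0=O(e^{-n|\tau|})$ for all $n$. For any $\tau_k\in\mathbb R$, the function $\xi_k(\tau)=e^{-k\tau}\zeta_0(\tau-\tau_k)$ satisfies $\int\xi_k(\tau)e^{j\tau}d\tau=\delta_{jk}$ for $j\in\mathbb Z$. If $k\neq0$ and $\tau_k$ has the sign of $k$, then
$$\int e^{(|k|-1)|\tau|}|\xi_k(\tau)|\,d\tau\le C_ke^{-|\tau_k|}.$$
Choose $|\tau_k|$ so large that $|r_k|C_ke^{-|\tau_k|}\le2^{-|k|}$. Then $\zeta=\sum_kr_k\xi_k$ converges in every required norm and has the prescribed integrals. ∎

## 6. Proof of Theorem 3

For each $k$, the map $\rho\mapsto F_k(1)$ is a continuous functional on $\mathcal Z$. It is nonzero: if $\rho\ne0$, then $F_k\not\equiv0$ by Fourier uniqueness, and we can rescale $\rho$. By Baire's theorem there is $\rho\in\mathcal Z$ with $e_k:=F_k(1)\ne0$ for all $k\ge0$.

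For $b\ge0$, the function $e^{-b/z}L\rho(z)$ is bounded and holomorphic on $\operatorname{Re}z>0$. Its boundary value is Schwartz and flat at $0$. By the Paley–Wiener theorem it equals $L\rho^b$ for some $\rho^b\in\mathcal Z$. The seminorms of $\rho^b$ grow polynomially in $b$, and passing from $\rho$ to $\rho^b$ replaces $F_k(u)$ by $F_k(u-b)$.

For $j\ge1$, take $t_j=2\alpha_j$ and $\rho_j=-q_j\rho^{\alpha_j^2-1}$. Write
$$u(\gamma(2\tau),x)=\tau^2(1+\vartheta(\tau)),$$
with $\vartheta$ smooth and $\vartheta(0)=0$. By Lemma 5, with $\alpha=\alpha_j$, the $j$-th summand in the theorem is $-q_j(4\pi h)^{-d/2}$ times
$$\sum_{k<N}h^k\,a_k\big(\gamma(2\alpha\sqrt h),x\big)\,F_k\big(1+\alpha^2\vartheta(\alpha\sqrt h)\big)+O(h^N\alpha^{C_N}).$$

Taylor expand each product $a_kF_k$ in $\sqrt h$. The constant term is $e_ka_k(x,x)$. Every later coefficient is a polynomial in $\alpha$ without constant term, and the remainders are polynomially bounded in $\alpha$. By (18),
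$$-\sum_{j\ge1}q_j\alpha_j^n=\delta_{n0},$$
and restricting to $t_j\sqrt h\le\delta$ changes these sums by $O(h^\infty)$. Only the constant terms survive. ∎

## 7. Two features that cannot be dropped

**Two propagators are needed for the trace.** For $\rho\in\mathcal Z$, the smooth kernel of $G[\rho]$ vanishes at causally unrelated pairs. It therefore vanishes to infinite order on the diagonal, and $\operatorname{Tr}(AG[\rho]\psi)=0$ for every compactly supported differential operator $A$.

**The third line in the definition of admissibility is needed.** Take $P=\square$ on Minkowski space and $\Phi=\rho\otimes\rho$, with $\rho\in\mathcal Z$ real and nonzero. Then $\hat\Phi$ is flat on both axes, and (7) gives exactly
$$K_h(x,x)=\frac{(4\pi h)^{-d}}{4\pi^2}\int F_0(u/h)^2\,\psi(y)\,dy.$$
Suppose $\psi\ge0$ vanishes near $x$ but is positive somewhere on the light cone of $x$. Then $K_h(x,x)\ge c\,h^{1-d}$ for small $h$, with $c>0$. So without the third condition, the expansion depends on the cutoff away from $x$.
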